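\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\ann{\mathrm{ann}}
\def\que{\mathrm{que}}

\begin{document}

\title{A short proof of the large deviation principle for\\
one-dimensional random walk\\ in dynamic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random walk on $\Z$ that is pushed to the right by the particles, and to the
left by the holes, of a stationary attractive spin-flip system. Avena, den Hollander and
Redig obtained annealed and quenched large deviation principles for its speed, with rate
functions that vanish at a single point if the environment mixes fast and the drift is small.

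We give a short proof. Both rate functions come from one subadditivity lemma. Uniqueness of
the zero, for any drift, comes from comparing two first moments, and needs no law of large
numbers, perturbation theory or regeneration. We also shorten the proof of slow-down on the
exclusion process. Two points in the original statements must be amended, as we show by
counterexample: the annealed principle needs a correlation hypothesis that was used
tacitly, and the symmetry claimed for the quenched rate function is false.
\end{abstract}

\section{Introduction and main results}

\subsection{Random walk on attractive spin-flips}

Let $\xi=(\xi_t)_{t\ge0}$ be the Markov process on $\Omega=\{0,1\}^\Z$ generated by
\[
(Lf)(\eta)=\sum_{x\in\Z}c(x,\eta)\,[f(\eta^x)-f(\eta)],
\]
where $\eta^x$ differs from $\eta$ at $x$ only. A site with spin $1$ is \emph{occupied}, and
a site with spin $0$ is \emph{vacant}. Put
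\[
M=\sum_{x\ne0}\sup_\eta|c(0,\eta)-c(0,\eta^x)|,\qquad
\epsilon=\inf_\eta\,[c(0,\eta)+c(0,\eta^0)].
\]
As in \cite[Chapter III]{Li}, the rates are continuous and $M<\infty$, so that $\xi$ is well
defined. We take them to be shift-invariant and \emph{attractive}: $c(x,\cdot)$ is increasing
on $\{\eta(x)=0\}$ and decreasing on $\{\eta(x)=1\}$. Monotonicity is always meant in the
weak sense.

Fix an equilibrium $\mu$ that is invariant and ergodic under spatial shifts. The laws of $\xi$
started from $\eta$ and from $\mu$ are $P^\eta$ and $P^\mu$. For the annealed result we need
$\mu$ to have \emph{positive correlations}:
\begin{equation}\label{pc}
\mu(fg)\ge\mu(f)\,\mu(g)\qquad\text{for all continuous increasing }f,g.
\end{equation}

Fix $0<\beta<\alpha$ and put $\gamma=\alpha-\beta$. Given $\xi$, the walk $X=(X_t)_{t\ge0}$ has
\begin{equation}\label{rates}
(\text{rate of }x\to x+1,\ \text{rate of }x\to x-1)=
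\begin{cases}(\alpha,\beta)&\text{if }\xi_t(x)=1,\\(\beta,\alpha)&\text{if }\xi_t(x)=0.\end{cases}
\end{equation}
Its \emph{quenched} law from $x$ is $P^\xi_x$. The \emph{annealed} laws $\P_\mu$ and $\P_\eta$
are the averages of $P_0^\xi$ under $P^\mu$ and $P^\eta$.

\subsection{Large deviation principles}

An \emph{interval} $K$ has non-empty interior. It may be unbounded, and it may or may not
contain its endpoints. The letter $v$ denotes an arbitrary zero of the function $I^\que$ in
Theorem~\ref{que}. If $X_t/t$ converges in $\P_\mu$-probability to a constant, then that
constant is such a zero (Section~\ref{Sque}). Thus $v$ can be taken to be the speed of the
walk whenever there is one.

\begin{theorem}\label{ann}{\bf [Annealed LDP]} Assume \eqref{pc}.\\
(a) There is a convex function $I^\ann\colon\R\to[0,\infty)$ with zero set
$[v_-^\ann,v_+^\ann]$, where $-\gamma\le v_-^\ann\le v\le v_+^\ann\le\gamma$, such that
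\begin{equation}\label{annldp}
\lim_{t\to\infty}\frac1t\log\P_\mu(X_t/t\in K)=-\inf_K I^\ann
\end{equation}
for every interval $K$ with $K\not\subset[v_-^\ann,v_+^\ann]$ or $v\in K$.\\
(b) $I^\ann(\theta)/|\theta|\to\infty$ as $|\theta|\to\infty$.\\
(c) If $M<\epsilon$, then \eqref{pc} is automatic and $v_-^\ann=v=v_+^\ann$.
\end{theorem}

\begin{theorem}\label{que}{\bf [Quenched LDP]}\\
(a) There is a convex function $I^\que\colon\R\to[0,\infty)$ with zero set
$[v_-^\que,v_+^\que]$, where $-\gamma\le v_-^\que\le v_+^\que\le\gamma$, such that, for
$P^\mu$-a.e.\ $\xi$ and every interval $K$,
\begin{equation}\label{queldp}
\lim_{t\to\infty}\frac1t\log P_0^\xi(X_t/t\in K)=-\inf_K I^\que.
\end{equation}
(b) $I^\que(\theta)/|\theta|\to\infty$ as $|\theta|\to\infty$.\\
(c) If $M<\epsilon$, then $v_-^\que=v=v_+^\que$.
\end{theorem}

These are Theorems 1.1--1.2 of Avena, den Hollander and Redig \cite{AHR}, and we prove them
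in Section~\ref{S2}. Three assumptions made there are not needed: a law of large numbers,
tail triviality of $P^\mu$, and $\gamma<\frac12(\epsilon-M)$ in (c). The remaining differences
are as follows.
\begin{itemize}
\item[(1)] Condition \eqref{pc} is not listed in \cite{AHR}, but the proof of Lemma 2.1 there
uses it. Without it Theorem~\ref{ann} is false (Proposition~\ref{cex1}). By fact (H) in
Section~\ref{S2}, it holds whenever $\mu$ is the limiting law of the process started from
some fixed configuration. This covers the upper and lower invariant measures, and the
cone-mixing systems of \cite{AHR2}, for which $v$ is defined in \cite{AHR}.
\item[(2)] Theorem 1.2(b) of \cite{AHR} also asserts that, with $\rho=\mu(\eta(0)=1)$,
\begin{equation}\label{sym}
I^\que(-\theta)=I^\que(\theta)+\theta(2\rho-1)\log(\alpha/\beta),\qquad\theta\ge0.
\end{equation}
We omit this because it is false, even for independent spin-flips (Proposition~\ref{cex2}).
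\item[(3)] The condition on $K$ in \eqref{annldp} is printed in \cite{AHR} with the symbol
$\varsubsetneq$. The proof of Proposition 2.4 there, and the remark after it, show that
$\not\subset$ is meant. Intervals inside $[v_-^\ann,v_+^\ann]$ that contain no zero of $I^\que$
are treated neither there nor here.
\end{itemize}

\subsection{Random walk on simple symmetric exclusion}

Now let $\xi$ instead be the process in which each pair of neighboring sites exchanges its
spins at rate $1$, started from the product measure $\nu_\rho$ with density $\rho\in(0,1)$.
The walk is again defined by \eqref{rates}. The following result contains Theorem 1.3 of
\cite{AHR} and is proved in Section~\ref{S3}.

\begin{theorem}\label{sse}
There is a $C<\infty$ such that $\P_{\nu_\rho}(X_t=0)\ge e^{-C\sqrt t\log t}$ for all large $t$.
In particular, $t^{-1}\log\P_{\nu_\rho}(|X_t|\le2\sqrt{t\log t})\to0$.
\end{theorem}

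\subsection{Discussion}

{\bf Literature.}
Large deviations in a static environment were obtained in \cite{GH,CGZ} on $\Z$, and in
\cite{Va} on $\Z^d$. For the present model, \cite{AHR} constructs the two rate functions by
separate subadditivity arguments, one direction at a time. The quenched upper bound also
requires uniformity in the direction. Campos et al.\ \cite{CDRRS} prove this for general
ergodic environments through an equicontinuity estimate, which rests on a change of measure
and on sharp asymptotics for simple random walk.

There are three earlier routes to the unique zero. In \cite{AHR} it follows from the
perturbative analysis of the environment process in \cite{AHR2} and a concentration
inequality for additive functionals. Redig and V\"ollering \cite{RV} couple two walks, restart
the coupling whenever they separate, and then prove martingale concentration bounds.
Bethuelsen and Heydenreich \cite{BH}, extending den Hollander and dos Santos \cite{HS}, prove
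laws of large numbers from the two extremal configurations, identify the speeds by a further
coupling, and conclude by a block argument. The papers \cite{CDRRS,RV,BH} cover all
dimensions and already dispense with tail triviality and small drift. Our contribution to
Theorems~\ref{ann}--\ref{que} is the proof.

\medskip\noindent
{\bf Attractive spin-flips.}
There are two simplifications. First, Lemma~\ref{sub} gives existence, uniformity and convexity
for both rate functions at once. Its only quantitative input is the probability of walking
straight to a given site. Second, in Lemma~\ref{gap} we overwrite the two extremal environments
by constants for a short initial period. The two walks then drift apart, but their positions
are independent of the environment, so by shift-invariance both can be put back at the origin.
They never have to meet. This replaces the perturbation theory, the restarts, and the laws of
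large numbers in the three routes above.

The other ingredients are borrowed, and are proved again below. Comparison with rational
directions at nearby times is a standard device for directed models; see \cite{RS} for
discrete time. The shift-invariance argument in Lemma~\ref{sub} follows \cite{CDRRS}.
Inequality \eqref{super} and the subtraction of tails after it come from \cite{AHR}. The union
bound over reachable sites in Lemma~\ref{gap} appears in \cite{RV}, and \eqref{block} is a form
of the block argument of \cite{BH}. Monotone constructions of the walk like ours appear in
\cite{HS,BH}.

\medskip\noindent
{\bf Simple symmetric exclusion.}
We use the trap of \cite{AHR}, with particles to the left of the walk and holes to its right.
We impose it at time $0$ only, so that a union bound replaces the correlation inequality and
the range estimates used there.

\section{Proof of Theorems~\ref{ann}--\ref{que}}\label{S2}

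Section~\ref{Slem} contains two lemmas. Parts (a--b) of the theorems follow from them in
Sections~\ref{Sque}--\ref{Sann}, and part (c) is proved in Section~\ref{Szero}. We quote three
textbook facts.
\begin{itemize}
\item[(K)] Kingman's theorem \cite{Ki}. If $T$ preserves a probability measure and $g_n\ge0$ are
integrable with $g_{m+n}\le g_m+g_n\circ T^m$, then $g_n/n$ converges a.s.
\item[(C)] The basic coupling \cite[Sections III.1--2]{Li}. Two copies of an attractive
spin-flip system with ordered initial configurations can be coupled so as to be ordered at all
times.
\item[(H)] Harris's inequality \cite{Ha}, \cite[Section II.2]{Li}. If an attractive spin-flip
system starts from a law with positive correlations, such as a point mass, then any two
increasing functions of finitely many of the variables $\xi_t(x)$ have non-negative covariance.
\end{itemize}

\subsection{Two lemmas}\label{Slem}

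We drive the walk by three independent Poisson clocks $N^+,N^-,N$ of rates $\beta,\beta,\gamma$,
independent of $\xi$. When $N^\pm$ rings, the walk steps by $\pm1$. When $N$ rings, it reads the
spin at its position and steps right on a $1$ and left on a $0$. This gives the rates
\eqref{rates}. For $\theta\ge0$ put
\[
H(\theta)=\sup_{\lambda\ge0}\big\{\lambda\theta-\alpha(e^\lambda-1)-\beta(e^{-\lambda}-1)\big\}.
\]
Taking $\lambda$ small and $\lambda$ large, respectively, we see that
\begin{equation}\label{H}
H(\theta)>0\ \text{ for }\theta>\gamma,\qquad\lim_{\theta\to\infty}H(\theta)/\theta=\infty.
\end{equation}

\begin{lemma}\label{basic}
The following hold for every path $\xi$ and all $t,R>0$.\\
(i) $P_0^\xi(X_t=x)\ge e^{-C_Rt}$ for $|x|\le Rt$, where $C_R=\alpha+\beta+R\,|\log(R/\beta)|$.\\
(ii) $P_0^\xi(\pm X_t\ge\theta t)\le e^{-tH(\theta)}$ for $\theta\ge0$.\\
(iii) Given the clocks and $X_0$, the position $X_t$ is an increasing function of the spins in a
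fixed set of at most $N_t^2$ space-time points.\\
(iv) $P_x^\xi(X_t\ge y)$ is increasing in $x$.
\end{lemma}

\begin{proof}
(i) Let the appropriate clock $N^\pm$ ring $|x|$ times and the other two not at all. This has
probability $e^{-(\alpha+\beta)t}(\beta t)^{|x|}/|x|!$, and $|x|!\le(Rt)^{|x|}$.

(ii) Apply the exponential Chebyshev inequality to $\pm X_t\le N_t+N_t^\pm-N_t^\mp$.

(iii) Just before the $k$-th ring of $N$, the walk is at one of $k$ sites determined by the
clocks, and $1+\dots+N_t\le N_t^2$. If $X,X'$ use the same clocks and starting point in
environments $\xi\le\xi'$, then $X'-X$ moves in steps of $\pm2$ and cannot step down from $0$.

(iv) Two independent walks in $\xi$ cannot cross without meeting. Let them move together once
they meet.
\end{proof}

For $z=(x,t)$ define the shift $\sigma_z$ by $(\sigma_z\xi)_s(y)=\xi_{t+s}(x+y)$. It preserves
$P^\mu$.

\begin{lemma}\label{sub}
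Let $f_z$, $z\in\Z\times(0,\infty)$, be non-negative measurable functions of $\xi$ such that,
for all $z,w$ and $R$,
\begin{equation}\label{hyp}
f_{z+w}\le f_z+f_w\circ\sigma_z,\qquad f_{x,t}\le C_Rt\ \text{ for }|x|\le Rt.
\end{equation}
Then there is a non-random convex, hence continuous, function $I\colon\R\to[0,\infty)$ such
that, $P^\mu$-a.s., for all $\theta\in\R$,
\[
f_{x,t}/t\to I(\theta)\qquad\text{as }t\to\infty,\ x/t\to\theta.
\]
The means $E^\mu f_{x,t}/t$ have the same limit.
\end{lemma}

\begin{proof}
{\bf 1.\ Existence.} For a rational $r$ with denominator $q$, (K) with $T=\sigma_{rq,q}$ shows
that $f_{rt,t}/t$ converges a.s.\ along $t\in q\N$, to $\ell(r)\ge0$ say. Fix $\xi$ for which this
holds for every $r$. Given $\theta\in\R$ and $\delta\in(0,1)$, choose $r$ with
$|r-\theta|<\delta$, and let $t_\pm$ be a point of $q\N$ nearest to $(1\pm\delta)t$. As
$t\to\infty$ and $x/t\to\theta$,
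\[
\frac{rt_\pm-x}{t_\pm-t}\ \to\ r\pm\frac{r-\theta}{\delta},
\]
which is less than $R=|\theta|+2$ in absolute value. So eventually \eqref{hyp} gives
\[
f_{rt_+,t_+}-C_R(t_+-t)\ \le\ f_{x,t}\ \le\ f_{rt_-,t_-}+C_R(t-t_-).
\]
Hence all limit points of $f_{x,t}/t$ lie within $C_R\delta$ of $\ell(r)$. As $\delta$ is
arbitrary, the limit $I(\theta)$ exists and equals $\lim_{r\to\theta}\ell(r)$.

\smallskip\noindent
{\bf 2.\ Non-randomness.} It is enough to treat the bounded variable $Y=\ell(r)=I(r)$ for each
rational $r$. In \eqref{hyp}, fix $z$ and send $w$ to infinity in direction $r$. This gives
$Y\le Y\circ\sigma_z$ a.s., with equality because both sides have the same law. Thus $Y$ is
a.s.\ invariant under $\sigma_{0,1}$ and $\sigma_{1,1}$, and hence under $\sigma_{1,0}$. Put
$h(\eta)=E^\eta Y$. By time-invariance and the Markov property,
$h(\xi_n)=E^\mu[Y\mid\xi_s,\,s\le n]$. Stationarity and martingale convergence give
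\[
E^\mu|Y-h(\xi_0)|=E^\mu|Y-h(\xi_n)|\to0.
\]
So $Y$ is a.s.\ a shift-invariant function of $\xi_0$, and it is constant because $\mu$ is
ergodic.

\smallskip\noindent
{\bf 3.\ Convexity.} The means converge by bounded convergence. For $p\in(0,1)$, take means in
\eqref{hyp} with $z=(\lfloor p\theta t\rfloor,pt)$ and
$w=(\lfloor(1-p)\theta't\rfloor,(1-p)t)$. Dividing by $t$ and letting $t\to\infty$, we get
$I(p\theta+(1-p)\theta')\le pI(\theta)+(1-p)I(\theta')$.
\end{proof}

\subsection{Quenched LDP}\label{Sque}

\begin{proof}[Proof of Theorem~\ref{que}(a--b)]
The functions $f_{x,t}=-\log P_0^\xi(X_t=x)$ satisfy \eqref{hyp}, by the Markov property of the
walk and Lemma~\ref{basic}(i). Let $I^\que$ be their limit in Lemma~\ref{sub}.

For the lower bound in \eqref{queldp}, keep the single site $\lfloor\theta t\rfloor$ with
$\theta\in\mathrm{int}(K)$, and use the continuity of $I^\que$. For the upper bound,
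Lemma~\ref{basic}(ii) gives
\[
P_0^\xi(X_t/t\in K)\le(2Rt+1)\max_{x/t\in K\cap[-R,R]}P_0^\xi(X_t=x)+2e^{-tH(R)}.
\]
Every sequence of times tending to infinity has a subsequence along which the maximizing $x/t$
converges to a point in the closure of $K$. By Lemma~\ref{sub}, the first term is therefore at
most $\exp[-t\inf_KI^\que+o(t)]$. Now let $R\to\infty$.

By Lemma~\ref{basic}(ii), $I^\que(\theta)\ge H(|\theta|)$. With \eqref{H}, this proves (b) and
confines the zeros to $[-\gamma,\gamma]$. Taking $K=\R$ shows that $\inf I^\que=0$, so by
convexity the zeros form a non-empty set of the form $[v_-^\que,v_+^\que]$.
\end{proof}

If $I^\que(\theta)>0$, then the probability that $X_t/t$ lies in a small neighborhood of
$\theta$ tends to $0$ under $P_0^\xi$ a.s., and hence under $\P_\mu$. So a limiting speed must
be a zero of $I^\que$.

\subsection{Annealed LDP}\label{Sann}

\begin{proof}[Proof of Theorem~\ref{ann}(a--b)]
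For $x,y\in\Z$ and $s,t>0$,
\begin{equation}\label{super}
\begin{aligned}
\P_\mu(X_{s+t}\ge x+y)
&\ge E^\mu\big[P_0^\xi(X_s\ge x)\,P_0^{\sigma_{x,s}\xi}(X_t\ge y)\big]\\
&\ge\P_\mu(X_s\ge x)\,\P_\mu(X_t\ge y).
\end{aligned}
\end{equation}
The first step is the Markov property with Lemma~\ref{basic}(iv). The second is (H), since by
Lemma~\ref{basic}(iii) each factor is an average of increasing functions of finitely many spins.
The same argument applies to the events $\{X_t\le x\}$, where both factors are decreasing.

So Lemma~\ref{sub} applies to the non-random functions $-\log\P_\mu(X_t\ge x)$ and
$-\log\P_\mu(X_t\le x)$. Their limits $J^+$ and $J^-$ are convex, with $J^+$ increasing and
$J^-$ decreasing. By Jensen's inequality and the convergence of the means in Lemma~\ref{sub},
\begin{equation}\label{jensen}
\liminf_{t\to\infty}\frac1t\log\P_\mu(X_t=\lfloor\theta t\rfloor)\ge-I^\que(\theta).
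\end{equation}
Hence $J^\pm\le I^\que$, so $J^+$ vanishes on $(-\infty,v]$ and $J^-$ vanishes on $[v,\infty)$.
Define
\[
I^\ann=J^++J^-.
\]
This function is convex, vanishes at every zero of $I^\que$, and is at least $H(|\theta|)$ by
Lemma~\ref{basic}(ii). That proves (b) and the description of the zero set.

If $v\in K$, let $\theta\to v$ within $\mathrm{int}(K)$ in \eqref{jensen}. This shows that both
sides of \eqref{annldp} are $0$. Otherwise $K$ lies on one side of $v$, say the right, and its
endpoints satisfy $v\le a<b\le\infty$ and $b>v_+^\ann$. Take $a<a'<b'<b$ with $b'>v_+^\ann$.
Then
\[
\P_\mu(X_t\ge a't)-\P_\mu(X_t\ge b't)\ \le\ \P_\mu(X_t/t\in K)\ \le\ \P_\mu(X_t\ge at).
\]
Since $J^+(v)=0<J^+(b')$, convexity gives $J^+(a')<J^+(b')$, so the subtracted term is
negligible. Letting $t\to\infty$ and then $a'\downarrow a$, we obtain the limit
$-J^+(a)=-\inf_KI^\ann$. To the left of $v$, use $J^-$.
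\end{proof}

\subsection{Unique zero when $M<\epsilon$}\label{Szero}

Assume $M<\epsilon$. By (C), take copies $\xi^0\le\xi^1$ of the environment started from the
constant configurations $\mathbf 0$ and $\mathbf 1$. The probability $d(t)$ that they differ at
$(x,t)$ equals $\E\,\xi^1_t(x)-\E\,\xi^0_t(x)$ and does not depend on $x$. We recall the standard
bound on it. The generator maps $\eta(0)$ to $g(\eta)=c(0,\eta)[1-2\eta(0)]$. Raising the spin at
$0$ lowers $g$ by at least $\epsilon$, while raising the spin at $x\ne0$ changes $g$ by at most
the $x$-th term of $M$. Hence $d'(t)=\E[g(\xi^1_t)-g(\xi^0_t)]\le(M-\epsilon)d(t)$, and so
\begin{equation}\label{decay}
d(t)\le e^{-(\epsilon-M)t}.
\end{equation}
The equilibrium $\mu$ lies stochastically between the laws of $\xi^0_t$ and $\xi^1_t$. It is
therefore their common weak limit, and \eqref{pc} follows from (H).

\begin{lemma}\label{gap}
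$\E_{\mathbf 1}X_T-\E_{\mathbf 0}X_T\le o(T)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Write $T=u+t$ with $t=u^2$. For $i=0,1$, let $Z^i$ be the position at time $t$ of the walk from
$0$ in the environment $\sigma_{0,u}\xi^i$, with the same clocks for both.

Overwrite $\xi^1$ by $\mathbf 1$ during $[0,u)$, leaving it unchanged from time $u$ on. By
Lemma~\ref{basic}(iii), this can only increase $X_T$. The position at time $u$ is now
$N_u^+-N_u^-+N_u$, which has mean $\gamma u$ and is independent of $\xi^1$ and of the later
rings. Since the law of $\xi^1$ is invariant under spatial shifts, the displacement after time
$u$ has the law of $Z^1$. Overwriting $\xi^0$ by $\mathbf 0$ in the same way, we get
\[
\E_{\mathbf 1}X_T\le\gamma u+\E Z^1,\qquad\E_{\mathbf 0}X_T\ge-\gamma u+\E Z^0.
\]
We always have $Z^1-Z^0\le2N_t$. Given the clocks, $Z^1=Z^0$ unless $\xi^0$ and $\xi^1$ differ at
one of at most $N_t^2$ fixed points, all later than time $u$. So by \eqref{decay},
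\[
\E_{\mathbf 1}X_T-\E_{\mathbf 0}X_T\le2\gamma u+2\,\E[N_t^3]\,e^{-(\epsilon-M)u}.
\]
Since $\E[N_t^3]=O(u^6)$, the right-hand side is $O(\sqrt T)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ann}(c) and \ref{que}(c)]
Let $\lambda,T>0$. By (C) and Lemma~\ref{basic}(iii),
$\E_\eta e^{\lambda X_T}\le\E_{\mathbf 1}e^{\lambda X_T}$ for every $\eta$. The Markov property
of the pair $(\xi_t,X_t)$ at times $T,2T,\dots$ and the shift-invariance of the rates give
\begin{equation}\label{block}
\P_\mu(X_{nT}\ge\theta nT)\le\big(\E_{\mathbf 1}e^{\lambda(X_T-\theta T)}\big)^n,\qquad n\in\N.
\end{equation}
If $\theta T>\E_{\mathbf 1}X_T$, then the expectation on the right is less than $1$ for small
$\lambda$, so $J^+(\theta)>0$. Hence $v_+^\ann\le\E_{\mathbf 1}X_T/T$. In the same way,
$v_-^\ann\ge\E_{\mathbf 0}X_T/T$. Lemma~\ref{gap} now gives $v_-^\ann=v_+^\ann$. The quenched
statement follows because every zero of $I^\que$ is a zero of $I^\ann$.
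\end{proof}

\section{Proof of Theorem~\ref{sse}}\label{S3}

Section~\ref{Strap} sets a trap at time $0$, and Section~\ref{Sslow} shows that it holds the
walk. The clock construction and Lemma~\ref{basic} still apply, since they concern an arbitrary
path $\xi$.

\subsection{The trap}\label{Strap}

Call the spin at $x\ne0$ \emph{inward} if it is $1$ for $x<0$, or $0$ for $x>0$. Put
$n=\lceil2\sqrt t\log t\rceil$ and $B=\{x\in\Z\colon n\le|x|\le2n\}$. Let $A$ be the event that
all spins with $0<|x|\le3n$ are inward at time $0$. It has probability $[\rho(1-\rho)]^{3n}$.

\begin{lemma}\label{trap}
Given $A$, with probability tending to $1$ as $t\to\infty$, all spins in $B$ are inward at every
ring of $N$ in $[0,t]$.
\end{lemma}

\begin{proof}
Following the exchanges backwards gives $\xi_s(x)=\xi_0(x+W)$. Here $W$ is independent of
$\xi_0$, and is distributed as the position at time $s$ of a walk from $0$ that steps in each
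direction at rate $1$. For $x\in B$ and $s\le t$, the conditional probability that $\xi_s(x)$ is
not inward is thus at most
\[
\P(|W|\ge n)\le2\exp\big[-nt^{-1/2}+2t\,(\cosh(t^{-1/2})-1)\big]=O(t^{-2}).
\]
There are $2n+2$ sites in $B$ and on average $\gamma t$ rings, independent of $\xi$. A union
bound gives a failure probability of $O(n/t)$.
\end{proof}

\subsection{Slow-down}\label{Sslow}

\begin{proof}[Proof of Theorem~\ref{sse}]
Let $\tilde X$ be the walk with the same clocks in the environment obtained by overwriting the
spins in $B$ with inward ones at all times. On the event in Lemma~\ref{trap}, $X=\tilde X$ on
$[0,t]$. Each time $|\tilde X|$ steps from $n$ to $n+1$, it reaches $2n$ before $n$ with the
gambler's ruin probability $(\alpha/\beta-1)/((\alpha/\beta)^n-1)=o(1/t)$. The mean number of
such steps in $[0,t]$ is at most $(\alpha+\beta)t$. Therefore
$\P_{\nu_\rho}(|X_{t-n}|\le2n\mid A)\to1$. Applying Lemma~\ref{basic}(i) with $R=2$ to the last
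$n$ units of time, we find that, for large $t$,
\[
\P_{\nu_\rho}(X_t=0)\ge\tfrac12\,[\rho(1-\rho)]^{3n}\,e^{-C_2n}.\qedhere
\]
\end{proof}

\section{Two counterexamples}

This section justifies our two amendments to the statements in \cite{AHR}. Nothing above
depends on it.

\subsection{Positive correlations cannot be dropped}

\begin{proposition}\label{cex1}
Let $c\equiv0$, $\alpha=1$ and $\beta=e^{-8}$. There is a shift-ergodic equilibrium $\mu$ for
which the limit in \eqref{annldp} does not exist for $K=[1,\infty)$.
\end{proposition}

\begin{proof}
The rates are attractive and every law is an equilibrium. Suppose first that all sites of
$[0,n)$ are occupied. Then $X_n=n$ whenever $N_n^++N_n=n$ and $N_n^-=0$, so
\[
P_0^\xi(X_n\ge n)\ge e^{-(1+\beta)n}n^n/n!\ge e^{-2n}.
\]
Suppose next that at least half of these sites are vacant. A step to the right from a vacant
site needs a ring of $N^+$, so
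\[
P_0^\xi(X_n\ge n)\le\P(N_n^+\ge n/2)\le\beta^{n/2}\,\E\beta^{-N_n^+}\le e^{-3n}.
\]

Choose primes $p_1<p_2<\cdots$ growing so fast that, with $n_k=p_1\cdots p_k$,
\[
\sum_{j\ge1}p_j^{-1/2}\le\tfrac12,\qquad n_k\sum_{j>k}p_j^{-1/2}\le e^{-3n_k}\quad\text{for all }k\ge1.
\]
Put $m_j=\lfloor\sqrt{p_j}\rfloor$, and let the $U_j$ be independent and uniform modulo $p_j$.
Let $\mu$ be the law of the configuration whose occupied set is the union of the layers
$U_j+\{0,\dots,m_j-1\}+p_j\Z$. The shift adds $1$ to every $U_j$. By the Chinese remainder
theorem it acts transitively on the values of $(U_1,\dots,U_k)$ for each $k$, so $\mu$ is
ergodic.

All of $[0,m_k)$ is occupied with probability at least $1/p_k=e^{-o(m_k)}$. On the other hand,
the first $k$ layers occupy at most half of $[0,n_k)$, and the later layers meet this set with
probability at most $e^{-3n_k}$. Hence $t^{-1}\log\P_\mu(X_t\ge t)$ has upper limit at least $-2$
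and lower limit at most $-3$.
\end{proof}

\subsection{The quenched symmetry relation fails}

\begin{proposition}\label{cex2}
Let the spins flip independently, from $0$ to $1$ at rate $3$ and from $1$ to $0$ at rate $1$,
and let $\alpha=1+\beta$. For all small $\beta$, relation \eqref{sym} fails at $\theta=1$.
\end{proposition}

Here $\rho=\frac34$, $M=0$, $\epsilon=4$ and $\gamma=1$, so the example meets even the strongest
hypotheses of \cite{AHR}.

\begin{proof}
Since $I^\que(1)\ge0$, relation \eqref{sym} would give $I^\que(-1)\ge\frac12\log(1/\beta)$. Let
$V$ be the amount of time in $[0,1]$ during which the origin is vacant. Paths with a single jump
give $P_0^\xi(X_1=-1)\ge e^{-(\alpha+\beta)}(\beta+V)$. With $f$ as in Section~\ref{Sque},
\eqref{hyp} gives $E^\mu f_{-n,n}\le nE^\mu f_{-1,1}$, and therefore
\[
I^\que(-1)\le\alpha+\beta-E^\mu\log(\beta+V).
\]
Divide by $\log(1/\beta)$ and let $\beta\downarrow0$. By bounded convergence, the right-hand side
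tends to $P^\mu(V=0)=\frac34e^{-1}<\frac12$.
\end{proof}

The argument for \eqref{sym} in \cite[Section 3.3]{AHR} averages the environment along each fixed
path and then sums over paths. The error in that average is not uniform in the path, because the
walk can wait for a favorable spin.

\begin{thebibliography}{99}

\bibitem{AHR}
L.\ Avena, F.\ den Hollander and F.\ Redig, Large deviation principle for one-dimensional random
walk in dynamic random environment: attractive spin-flips and simple symmetric exclusion,
Markov Process.\ Related Fields 16 (2010) 139--168. Numbering as in arXiv:0911.5629.

\bibitem{AHR2}
L.\ Avena, F.\ den Hollander and F.\ Redig, Law of large numbers for a class of random walks in
dynamic random environments, Electron.\ J.\ Probab.\ 16 (2011) 587--617.

\bibitem{BH}
S.A.\ Bethuelsen and M.\ Heydenreich, Law of large numbers for random walks on attractive
spin-flip dynamics, Stochastic Process.\ Appl.\ 127 (2017), arXiv:1411.3581.

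\bibitem{CDRRS}
D.\ Campos, A.\ Drewitz, A.F.\ Ram\'{\i}rez, F.\ Rassoul-Agha and T.\ Sepp\"al\"ainen, Level 1
quenched large deviation principle for random walk in dynamic random environment,
Bull.\ Inst.\ Math.\ Acad.\ Sin.\ (N.S.) 8 (2013), arXiv:1105.5726.

\bibitem{CGZ}
F.\ Comets, N.\ Gantert and O.\ Zeitouni, Quenched, annealed and functional large deviations for
one-dimensional random walk in random environment, Probab.\ Theory Related Fields 118 (2000)
65--114.

\bibitem{GH}
A.\ Greven and F.\ den Hollander, Large deviations for a random walk in random environment,
Ann.\ Probab.\ 22 (1994) 1381--1428.

\bibitem{Ha}
T.E.\ Harris, A correlation inequality for Markov processes in partially ordered state spaces,
Ann.\ Probab.\ 5 (1977) 451--454.

\bibitem{HS}
F.\ den Hollander and R.\ dos Santos, Scaling of a random walk on a supercritical contact process,
Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ 50 (2014), arXiv:1209.1511.

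\bibitem{Ki}
J.F.C.\ Kingman, The ergodic theory of subadditive stochastic processes,
J.\ Roy.\ Statist.\ Soc.\ Ser.\ B 30 (1968) 499--510.

\bibitem{Li}
T.M.\ Liggett, \emph{Interacting Particle Systems}, Springer, New York, 1985.

\bibitem{RS}
F.\ Rassoul-Agha and T.\ Sepp\"al\"ainen, Quenched point-to-point free energy for random walks in
random potentials, Probab.\ Theory Related Fields 158 (2014), arXiv:1202.2584.

\bibitem{RV}
F.\ Redig and F.\ V\"ollering, Limit theorems for random walks in dynamic random environment,
arXiv:1106.4181.

\bibitem{Va}
S.R.S.\ Varadhan, Large deviations for random walks in a random environment,
Comm.\ Pure Appl.\ Math.\ 56 (2003) 1222--1245.

\end{thebibliography}

\end{document}
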